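\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Lifetimes, critical field and vortices of stabilized resonances in crossed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar electron in crossed magnetic and electric fields, interacting with a zero-range potential, is studied analytically. Krajewska and Kami\'nski found numerically that some resonances of this model become almost stable when their quantum vortices line up along the electric field. We prove that in a weak field $F$ stabilization occurs at every excited Landau level $n$, once for each zero of the Hermite polynomial $H_n$. We find the stabilizing binding energy to all orders in $F$, and the residual width $\exp[-(1+o(1))/F^2]$ with its prefactor. No other binding energy does better. For high levels the effect persists up to the critical field $(2n+1)^{-1/2}$, above which, for most fields, lifetimes are bounded by a power of $n$. Near stabilization the width is proportional to the squared distance of a vortex from the field axis. However, the proposed rule of $2n-1$ aligned vortices, which we prove for $n\le3$, fails for $n=7$. For large $n$ at least a constant times $n^2$ vortices stay off the axis.
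\end{abstract}

\maketitle

\section{Introduction}

Berglund \textit{et al.} \cite{BHHP} discovered that a repulsive disk can permanently trap a classical electron moving in crossed fields. Hauge and van Leeuwen \cite{HL} studied the quantum problem for a repulsive point scatterer, defined with a cut-off, and found long-lived states in weak fields. Gyger and Martin \cite{GM} treated the renormalized attractive point interaction. They showed that the impurity states between Landau levels all decay. Up to powers of the scaled electric field $F$, the lifetimes are $\exp(d^2/F^2)$, where $d<1/2$ is the distance to the nearest level. For regular potentials, Ferrari and Kova\v r\'\i k \cite{FK} obtained Gaussian bounds on the widths, and Duong and Quyet \cite{DQ} recently constructed examples with true bound states.

Krajewska and Kami\'nski \cite{KK1} found numerically that, for the point interaction, the field creates $n$ further resonances near the $n$-th Landau level. They asked up to which field long lifetimes are possible. In \cite{KK2} they observed that at special values of the field and the binding energy these resonances are stable within numerical accuracy, and that all their vortices then lie on the axis of the electric field. From the levels $n=1,2,3$ they inferred that there are $2n-1$ vortices. This work was continued in \cite{KK3}, where a stabilization path was reported, and in \cite{KKP}.

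Kramer, Bracher and Kleber \cite{KBK} stressed that the local density of states of the $n$-th level is a squared oscillator function, and that its $n$ zeros withstand stronger fields than the gaps between levels do. To our knowledge the link between these zeros and long-lived states is already present in \cite{HL}, and we do not claim it as new. (We have not had access to the full texts of \cite{HL,KK3,KKP}.)

Our purpose is to settle the claims of \cite{KK2} by proof. Theorem~\ref{t1} gives the stabilization path and the optimal lifetime, whose exponent is at least four times that of the states between Landau levels in \cite{GM}. Theorem~\ref{t2} answers the question of \cite{KK1} for high levels. Theorem~\ref{t3} relates the width to the positions of vortices, and Theorem~\ref{t4} disproves the $2n-1$ rule.

We set $\hbar=m^*=\omega=1$, where $\omega$ is the cyclotron frequency. In terms of the scaled quantities of \cite{KK2},
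\[
F=\tilde{\mathcal E},\qquad \beta=\ln(|\tilde E_B|/2),\qquad \nu=(\tilde E-1-F^2)/2 .
\]
The width, or inverse lifetime, is $\Gamma=-2\,\IM\nu$. The normalized oscillator functions are $\phi_m$, and $R_m=\sqrt{2m+1}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Stabilized resonances}

In a suitable gauge the Hamiltonian without the impurity is
$H_0=\frac12p_x^2+\frac12(p_y+x-F)^2+Fx$.
Its eigenfunctions $\ee^{-\ii Xy}\phi_m(x-X)$ have $\nu=m+FX$. With $r^2=x^2+y^2$ and $\ell_m(r)=L_m(r^2/2)\ee^{-r^2/4}$, we have
\begin{align}
\Lambda_m(x,y)&=\int\phi_m(X-x)\phi_m(X)\ee^{-\ii Xy}\dd X=\ee^{-\ii xy/2}\ell_m(r),\\
K(q;x,y)&=\sum_m q^m\Lambda_m=\frac1{1-q}\exp\Bigl(-\frac{\ii xy}2-\frac{x^2+y^2}{4}\,\frac{1+q}{1-q}\Bigr).
\end{align}
Let the contour $\mathcal C$ run from $0$ to $-\ii\sigma$ and then to $\infty-\ii\sigma$, where $\sigma>0$. Let $\mathcal C_\delta$ be its part starting at $-\ii\delta$. The free Green's function and the denominator of the full one are
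\begin{align}
g(\mathbf r;\nu)&=\ii\int_{\mathcal C}\ee^{\ii\nu t}K(\ee^{-\ii t};x,y+Ft)\,\dd t,\label{g}\\
D(\nu)&=\beta+\gamma+\lim_{\delta\to0}\Bigl[\ln\delta+\ii\int_{\mathcal C_\delta}\ee^{\ii\nu t}K(\ee^{-\ii t};0,Ft)\,\dd t\Bigr],\label{D}
\end{align}
where $\gamma$ is Euler's constant. For $t=2s$ these are the formulas of \cite{KK1,KK2}, with $\tilde G_0(\mathbf r,\mathbf 0)=-\ee^{\ii xy/2-\ii Fy}g$ and $\tilde D=D$. At $F=0$, $D=\beta-\psi^{(0)}(-\nu)$, where $\psi^{(0)}$ is the digamma function. For $F>0$ the integrands decay like Gaussians, so $g$ and $D$ are entire in $\nu$. Resonances are the zeros of $D$.

The eigenfunction expansion gives, as in \cite{GM},
\begin{equation}
\IM D(\nu)=\sum_m\int\frac{\IM\nu\;\phi_m(X)^2}{|m+FX-\nu|^2}\,\dd X\qquad(\IM\nu>0).\label{poisson}
\end{equation}
For real $\lambda$, with $X_m=(\lambda-m)/F$, it gives
\begin{align}
F\,\IM D(\lambda)&=\pi\epsilon(\lambda),\qquad \epsilon(\lambda)=\sum_m\phi_m(X_m)^2,\label{eps}\\
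F\,\IM g(x,0;\lambda)&=\pi\sum_m\phi_m(X_m-x)\phi_m(X_m).\label{img}
\end{align}
Since $\phi_0$ has no zeros, every resonance has $\Gamma>0$. The lifetimes in \cite{KK2} are therefore finite, and the following theorem says how long they are.

\begin{theorem}\label{t1}
Fix $n\ge1$ and a zero $\xi$ of $H_n$. Let $\beta_*(F)$ be the value of $\beta$ for which $\RE D(n+F\xi)=0$, and put $\Delta=\beta-\beta_*$. The following holds as $F\to0$.

(a) The stabilization path has the asymptotic expansion
\begin{equation}
\beta_*\sim\psi^{(0)}(n+1)-\sum_{p\ge1}F^p\sum_{m\ne n}\frac{\int(\xi-X)^p\phi_m(X)^2\dd X}{(m-n)^{p+1}}.\label{path}
\end{equation}

(b) For $|\Delta|\le1$ there is exactly one resonance $\nu=n+Fz$ with $z$ in a small fixed neighbourhood of $\xi$. Uniformly in $\Delta$,
\begin{align}
\Gamma&=\bigl(1+O(F)\bigr)\Bigl[\frac\pi4\phi_n'(\xi)^2F^3\Delta^2+\Gamma_*\Bigr],\label{width}\\
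\Gamma_*&=\pi F\bigl[\phi_{n-1}(\xi+1/F)^2+\phi_{n+1}(\xi-1/F)^2\bigr].\label{gstar}
\end{align}

(c) For arbitrary real $\beta$, every resonance with $|\RE\nu-n|\le\frac12$ and $\Gamma\le\ee^{-1/(3F^2)}$ is one of those in (b), for some zero $\xi$. Hence the smallest width that any binding energy can produce in this energy window is $(1+O(F))\min_\xi\Gamma_*$.
\end{theorem}

For odd $n$ the minimum is attained at $\xi=0$, where
\[
\Gamma_*\simeq\frac{\sqrt\pi\,2^{n+1}}{(n+1)!}\,F^{-2n-1}\ee^{-1/F^2}.
\]
The state studied in \cite{KK2} has $F=0.1555$ and $\tilde E_B=-6.4$, and it matches the case $n=3$, $\xi=0$. There (\ref{path}) reads $\beta_*=1.2561-3.146F^2-22.74F^4-\dots$, and these three terms give $\tilde E_B=-6.42$. Equation (\ref{gstar}) gives $\Gamma_*\approx5\times10^{-13}$, which explains why the width appeared to vanish.

The proof uses a bound on $\phi_m$ and two lemmas. Put $J(s)=2\int_1^s\sqrt{u^2-1}\,\dd u$ for $s\ge1$, and $J(s)=0$ for $s\le1$. Then
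\begin{equation}
\phi_m(X)^2\le\exp[-R_m^2J(|X|/R_m)].\label{tail}
\end{equation}
Indeed, $|\phi_m|\le1$ \cite{Ind}. For $X>R_m$ the function $v=-\phi_m'/\phi_m$ is positive and obeys $v'=v^2-(X^2-R_m^2)$. If $v$ fell below $\sqrt{X^2-R_m^2}$ it would later become negative. So $v\ge\sqrt{X^2-R_m^2}$, and integration gives (\ref{tail}).

Now let $\lambda=n+Fz$, with $n$ fixed and $z$, $x$ bounded. Since $J(s)\sim s^2$, the terms of (\ref{eps}) and (\ref{img}) with $|m-n|\ge2$ add up to $O(\ee^{-3/F^2})$. The terms with $m=n\pm1$ are $O(\mathcal R)$, where
\[
\mathcal R=\exp(-F^{-2}+C/F).
\]

\begin{lemma}\label{l1}
Fix $n$, let $z\in\mathbb C$ and $r$ be bounded, and put $\nu=n+Fz$. Define
\[
\Phi(\mathbf r,z)=\ii\int_0^\infty\ee^{\ii zu}\Lambda_n(x,y+u)\,\dd u,\qquad w(z)=\Phi(\mathbf0,z).
\]
Then, uniformly as $F\to0$,
\begin{gather}
Fg=\Phi+Fg_1,\qquad|g_1+2\ln r|\le C,\qquad|\nabla g_1|\le C/r,\label{g1}\\
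FD=w(z)+F[\beta+\rho(z)].\label{rho}
\end{gather}
The function $-\rho(z)$ has the expansion (\ref{path}) with $z$ in place of $\xi$.
\end{lemma}

\textit{Proof.} Take $\sigma=1$ and put $a_m(u)=\ee^{\ii zu}\Lambda_m(x,y+u)$. Cauchy's inequality for $K$ on $|q|=1/2$ bounds $a_m$, and each of its derivatives, by $C2^m\exp[-c(\RE u)^2]$ for $|\IM u|\le1$. The horizontal part of $\mathcal C$ contributes $\sum_mT_m$, where
\[
T_m=\ii\int_{-\ii}^{\infty-\ii}\ee^{\ii(n-m)t}a_m(Ft)\,\dd t .
\]
Here $T_n=\Phi/F-\int_0^1a_n(-\ii F\tau)\,\dd\tau$. For $m\ne n$, integrating $N$ times by parts gives
\[
T_m=\ee^{n-m}\sum_{p<N}\frac{(-\ii F)^pa_m^{(p)}(-\ii F)}{(m-n)^{p+1}}+O\bigl((2/\ee)^mF^{N-1}\bigr).
\]
Thus $\sum_{m\ne n}T_m$ and its gradient are bounded, and the sum has an asymptotic expansion in $F$.

The vertical part of (\ref{g}) is $\int_0^1\tau^{-1}\ee^{-r^2/2\tau}b(\mathbf r,\tau)\,\dd\tau$, where $b$ has bounded derivatives and $b=1+O(r+\tau)$. This proves (\ref{g1}).

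In (\ref{D}) the vertical integrand, with $1/\tau$ subtracted, is analytic in $F$. The coefficient of $F^p$ in $\rho$ is therefore found by replacing $a_m(Ft)$ with its Taylor term $(\ii Ft)^p\int(z-X)^p\phi_m^2\,\dd X/p!$. The $t$ integration then turns $(\ii t)^p/p!$ into $(m-n)^{-p-1}$. For $p\ge1$ the sum over $m$ converges absolutely, because the moments are $O(m^{p/2})$. For $p=0$ we obtain $-\psi^{(0)}(-\nu)$ at $\nu=n$ with its pole removed, which is $-\psi^{(0)}(n+1)$. $\square$

The second lemma is uniform in $n$.

\begin{lemma}\label{l2}
Let $F\le1$, $F^2(n+1)\le A$ and $M=(n+1)/F$. Let $\lambda$ be real with $|\lambda-n|\le1$. With constants depending only on $A$:

(a) every resonance with $\RE\nu=\lambda$ has $\Gamma\ge c\min\{M^{-1},M^{-2}\epsilon(\lambda)\}$;

(b) if $\epsilon(\lambda)\le cM^{-4}$ and $\beta$ is chosen so that $\RE D(\lambda)=0$, there is a resonance with $|\nu-\lambda|\le CM\epsilon(\lambda)$.
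\end{lemma}

\textit{Proof.} Take $\sigma=1/(n+1)$ and $t=s-\ii\sigma$. The quantity
\[
\frac{1+\ee^{-\ii t}}{1-\ee^{-\ii t}}=\frac{\sinh\sigma-\ii\sin s}{\cosh\sigma-\cos s}
\]
has real part in $[\sigma/3,3/\sigma]$ and imaginary part in $[-1/\sigma,1/\sigma]$. Hence, with $v=F\sqrt\sigma\,s$,
\[
|K(\ee^{-\ii t};0,Ft)|\le C\sigma^{-1}\exp(-v^2/12+\sqrt A\,v/2).
\]
For $|\RE\nu-n|\le2$ and $|\IM\nu|\le1/M$ we have $|\ee^{\ii\nu t}|\le C\ee^v$. Differentiating (\ref{D}) gives $|D'|\le CM^2$ and $|D''|\le CM^3$ in this rectangle. If $\Gamma\le2/M$, then $\epsilon(\lambda)\le|D(\lambda)|\le CM^2\Gamma$. This proves (a).

For (b), keep only $m=n$ in (\ref{poisson}) and use Jensen's inequality. This gives $\IM D(\lambda+\ii\eta)\ge a\eta$ for $0<\eta\le1$, with $a=1/(A+2)$. By Taylor's formula,
\[
a\eta\le|D(\lambda)|+\eta|D'(\lambda)|+CM^3\eta^2\qquad(0<\eta\le1/M),
\]
and $|D(\lambda)|\le\pi M\epsilon(\lambda)$. Choose $\eta=c_1M^{-3}$, with $c_1$ and then $c$ so small that the first and third terms on the right are each below $a\eta/8$. Then $|D'(\lambda)|\ge a/2$. Rouch\'e's theorem, comparing $D$ with $D'(\lambda)(\nu-\lambda)$, gives a zero in the disk $|\nu-\lambda|<4|D(\lambda)|/a$. $\square$

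\textit{Proof of Theorem~\ref{t1}.} For $\IM z>0$ we have $w(z)=\int\phi_n^2(X-z)^{-1}\dd X$. The function $\phi_n/(X-\xi)$ is a combination of $\phi_0,\dots,\phi_{n-1}$, in which $\phi_{n-1}$ has the coefficient $\sqrt{2/n}$. Using this and $\phi_n'=\sqrt{2n}\,\phi_{n-1}-X\phi_n$, we find
\[
w(\xi)=0,\qquad w'(\xi)=2\int\frac{\phi_n\phi_n'}{X-\xi}\,\dd X=2(2-1)=2 .
\]
So $\beta_*=-\RE\rho(\xi)$, and (a) follows from Lemma~\ref{l1}.

Put $f(z)=FD(n+Fz)$ and $\epsilon_*=\epsilon(n+F\xi)$. By (\ref{rho}) and Rouch\'e's theorem, $f$ has exactly one zero $z=z_1+\ii z_2$ near $\xi$, and $z-\xi=O(F)$. Within a distance $O(F)$ of $\xi$ we have $f'=2+O(F)$. Since $f(\xi)=F\Delta+\ii\pi\epsilon_*$,
\begin{equation}
z_1-\xi=-\tfrac12F\Delta\,(1+O(F))+O(\epsilon_*).\label{z1}
\end{equation}
Likewise $f(z_1)=-\ii z_2(2+O(F))$. Taking the imaginary part and using (\ref{eps}),
\begin{equation}
\Gamma=-2Fz_2=\pi F\,(1+O(F))\,\epsilon(n+Fz_1).\label{gam}
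\end{equation}
By (\ref{z1}), the term $m=n$ of $\epsilon$ gives the first term of (\ref{width}), up to an error $O(\epsilon_*^2)$ in $\Gamma$. If $|\Delta|\le F$, then $z_1-\xi=O(F^2)$. The terms $m=n\pm1$ have logarithmic derivatives $O(1/F)$, so they give $\Gamma_*(1+O(F))$. If $|\Delta|>F$, these terms and $\Gamma_*$ are exponentially small relative to the first term. The remaining terms are negligible in both cases. This proves (b).

For a resonance as in (c), Lemma~\ref{l2}(a) gives $\phi_n(z_1)^2\le CF^{-2}\ee^{-1/(3F^2)}$, while $|z_1|\le1/(2F)$. Hence $H_n(z_1)^2\le CF^{-2}\ee^{-1/(12F^2)}$, and $z$ is exponentially close to a zero $\xi$. The equation $f(z)=0$ gives $F|\Delta|\le C|z-\xi|$, so (b) applies. $\square$

\section{Critical field}

We now let $n\to\infty$ and allow fields strong enough to make neighbouring Landau bands overlap. Put $R=R_n$ and $\kappa=FR$. In ordinary units $\kappa$ is the potential energy drop across a cyclotron radius, divided by $\hbar\omega$. The bands begin to overlap at $\kappa\approx1/2$ \cite{KBK}. Stabilization survives up to twice this field.

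\begin{theorem}\label{t2}
The following holds as $n\to\infty$.

(a) For $\kappa$ in a compact subset of $(0,1)$, there is a $\beta$ for which a resonance with $\nu=n+O(1/n)$ has
\[
\ln\Gamma=-(2n+1)J(1/\kappa)+O(\ln n).
\]

(b) Let $1<\kappa_1<\kappa_2$. For all $\kappa\in[\kappa_1,\kappa_2]$ outside a set of measure $O(n^{-1/4})$, and for every $\beta$, all resonances with $|\RE\nu-n|\le\frac12$ have $\Gamma>n^{-6}$.

(c) Exceptional fields do occur. For each $\kappa_0\in(\frac12,\frac32)$ there are $\kappa=\kappa_0+O(1/n)$ and $\beta$ for which a resonance with $\nu=n+\frac12+O(1/n)$ has
\[
\ln\Gamma=-(2n+1)J\bigl(3/(2\kappa)\bigr)+O(\ln n).
\]
\end{theorem}

We use the Plancherel--Rotach formulas (\cite{Sz}, Theorem 8.22.9). Put $p(X)=\sqrt{R^2-X^2}$ and $\theta(X)=\int_0^Xp-n\pi/2$. Uniformly for $|X|/R$ in compact subsets of $[0,1)$ and of $(1,\infty)$, respectively,
\begin{align}
\phi_n(X)&=\sqrt{2/(\pi p(X))}\,\bigl[\cos\theta(X)+O(R^{-2})\bigr],\label{pr1}\\
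\ln\phi_n(X)^2&=-R^2J(|X|/R)+O(\ln n).\label{pr2}
\end{align}

\textit{Proof.} (a) Take $\lambda=n+F\xi$, where $\xi=O(1/R)$ is a zero of $H_n$ closest to the origin. The term $m=n$ of $\epsilon(\lambda)$ vanishes. For $m=n+k$ we have $R_m\le R+|k|/R$, so (\ref{tail}) implies
\[
\phi_m(X_m)^2\le\exp\bigl[-R^2J\bigl(|X_m|/R-|k|/R^2\bigr)\bigr].
\]
The argument of $J$ is at least $|k|(1/\kappa-C/n)$. Since $J$ is convex and $J(0)=0$, the sum over $k\ne0$ is dominated by a geometric series. Thus $\epsilon(\lambda)\le C\exp[-R^2J(1/\kappa)]$.

As $M=O(n^{3/2})$, Lemma~\ref{l2}(b) gives a resonance exponentially close to $\lambda$, with the stated upper bound on $\Gamma$. The lower bound follows from Lemma~\ref{l2}(a) at the real part of this resonance, by keeping the term $m=n+1$ and using (\ref{pr2}).

(b) Suppose that $\Gamma\le n^{-6}$, and put $\lambda=\RE\nu$. Lemma~\ref{l2}(a) gives $\epsilon(\lambda)\le Cn^{-3}$. We have $|X_n|\le1/(2F)$, and one of $m=n\pm1$ has $|X_m|\le1/F$. Both points therefore lie in $|X|\le R/\kappa_1$.

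For $j=n,m$ consider $Q=\phi_j'^2+(R_j^2-X^2)\phi_j^2$. From $Q'=-2X\phi_j^2$ we get $Q(X)\ge Q(0)(1-X^2/R_j^2)$, and $Q(0)\ge cR$. So near $X_j$, as long as $|\phi_j|\le Cn^{-3/2}$, we have $|\phi_j'|\ge cn^{1/4}$. It follows that $X_j$ is within $Cn^{-7/4}$ of a zero of $H_j$.

Thus $1/F=|X_n-X_m|$ is within $Cn^{-7/4}$ of one of the at most $2n^2$ distances between a zero of $H_n$ and a zero of $H_{n\pm1}$. The corresponding values of $1/\kappa=1/(FR)$ have measure $O(n^{2-7/4-1/2})=O(n^{-1/4})$.

(c) By (\ref{pr1}), $H_n$ has a zero $\xi=R/(2\kappa_0)+O(1/R)$, and $H_{n+1}$ has a zero $\xi'=-R/(2\kappa_0)+O(1/R)$. Put $F=1/(\xi-\xi')$ and $\lambda=n+F\xi$. Now both the terms $m=n$ and $m=n+1$ of $\epsilon(\lambda)$ vanish. For the others, $|X_{n+k}|=|k-\frac12|R/\kappa+O(1/R)$ with $|k-\frac12|\ge\frac32$. The argument of (a) applies, with $m=n+2$ in the lower bound. $\square$

\section{Vortices}

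We return to fixed $n$, $F\to0$ and $|\Delta|\le1$. The resonance of Theorem~\ref{t1} has the wavefunction $\psi=Fg(\mathbf r;\nu)$, up to a constant and a gauge phase. Its vortices are the zeros of $\psi$. The circulation of a vortex is $2\pi$ times the winding number of the phase around it.

By Lemma~\ref{l1}, on compact sets not containing the origin, $\psi$ and its gradient differ by $O(F)$ from
\begin{equation}
\Psi(\mathbf r)=\Phi(\mathbf r,\xi)=\int\frac{\phi_n(X-x)\phi_n(X)}{X-\xi}\,\ee^{-\ii Xy}\dd X\label{Psi}
\end{equation}
and its gradient. The function $h(x)=\Psi(x,0)$ is real. Differentiating $\ee^{\ii\xi y}\Psi$ with respect to $y$, we find
\begin{equation}
\ee^{\ii\xi y}\Psi=h(x)-\ii I(x,y),\qquad I=\int_0^y\ee^{-\ii ku}\ell_n\bigl(\sqrt{x^2+u^2}\bigr)\dd u,\label{hI}
\end{equation}
where $k=x/2-\xi$.

There is also a closed form. By the Christoffel--Darboux formula, $\phi_n(X)/(X-\xi)$ is proportional to $\sum_{m<n}\phi_m(\xi)\phi_m(X)$. Put $\zeta=(x+\ii y)/\sqrt2$ and, from now on, $t=|\zeta|^2$. For $m\le n$ one has \cite{CG}
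\[
\int\phi_n(X-x)\phi_m(X)\ee^{-\ii Xy}\dd X=\ee^{-\ii xy/2-t/2}\sqrt{m!/n!}\,(-\zeta)^{n-m}L_m^{(n-m)}(t).
\]
Hence, with $\eta=\sqrt2\,\xi$ and the monic Hermite polynomials $\mathit{He}_m$,
\begin{equation}
\Psi=\frac{\sqrt2\,\ee^{-\ii xy/2-t/2}}{n\,\mathit{He}_{n-1}(\eta)}\,P,\qquad P=\sum_{m<n}\mathit{He}_m(\eta)(-\zeta)^{n-m}L_m^{(n-m)}(t).\label{P}
\end{equation}
In particular $\Psi=-(x+\ii y)+O(r^2)$ at the origin. On the axis $P$ is a polynomial of degree $2n-1$.

Call $x_0$ \textit{regular} if it is a simple zero of $h$ and $\ell_n(x_0)\ne0$. The origin is always regular.

\begin{theorem}\label{t3}
If $x_0$ is regular and $F$ is small, then $\psi$ has exactly one zero $(x_v,y_v)$ near $(x_0,0)$. Its circulation is $-2\pi\,\mathrm{sgn}[h'(x_0)\ell_n(x_0)]$, and $y_v=O(\mathcal R)$ when $\Delta=0$. For $x_0=0$ one has $x_v\sim2F\ln(1/F)$. If $\phi_n(\xi-x_0)\neq0$, then
\begin{align}
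y_v&=-\frac{\pi\phi_n'(\xi)\phi_n(\xi-x_0)}{2\ell_n(x_0)}\,F\Delta\,(1+O(F))+O(\mathcal R),\label{yv}\\
\Gamma&=\frac{F\ell_n(x_0)^2}{\pi\phi_n(\xi-x_0)^2}\,y_v^2\,(1+O(F))+O(\mathcal R).\label{law}
\end{align}
\end{theorem}

Thus, up to terms of Gaussian smallness, such a vortex is on the axis exactly when the resonance is stabilized.

\textit{Proof.} By (\ref{hI}), $\nabla\Psi(x_0,0)=(h'(x_0),-\ii\ell_n(x_0))$. For $x_0\ne0$ the implicit function theorem gives a unique zero, at a distance $O(F)$ and with the stated circulation. Moreover
\[
\IM\psi(x_v,0)=y_v\,[\ell_n(x_0)+O(F)].
\]
Replacing $z$ by $z_1$ changes $\psi(x_v,0)$ by $O(|z_2|)$. By (\ref{gam}), this is $O(\phi_n(z_1)^2+\mathcal R)$, and $\phi_n(z_1)=O(F)$. Equation (\ref{img}) therefore gives
\[
\ell_n(x_0)\,y_v=\pi\phi_n(z_1)\,[\phi_n(\xi-x_0)+O(F)]+O(\mathcal R).
\]
Together with (\ref{z1}) and (\ref{gam}), this proves all the statements for $x_0\ne0$.

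Near the origin, (\ref{g1}) gives
\[
\psi=-(x+\ii y)-2F\ln r+O(r^2+F),\qquad\nabla\psi=-(1,\ii)+O(r+F/r).
\]
Any zero in a small fixed disk thus satisfies $x+\ii y=2F\ln(1/F)\,(1+o(1))$. Consider the disk of radius $F\ln(1/F)$ centred at $(2F\ln(1/F),0)$. There $\nabla\psi=-(1,\ii)+o(1)$, so $\psi$ is injective, and it winds once along the boundary. Hence there is exactly one zero. The argument above, with errors $o(1)$ in place of $O(F)$, again gives $y_v=O(\mathcal R)$ at $\Delta=0$. $\square$

It remains to ask whether these are all the vortices.

\begin{theorem}\label{t4}
In each of the following cases let $F$ be sufficiently small, depending on $n$.

(a) For $n\le3$ and every zero $\xi$, any sufficiently large fixed disk contains exactly $2n-1$ vortices. They are those of Theorem~\ref{t3}.

(b) For $n=7$ and $\xi=0$ there are $13$ vortices of that kind and at least four more, which do not approach the axis as $F\to0$.

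(c) For each $s_0\in[0,1)$ there is $c>0$ such that, for all large $n$ and all zeros with $|\xi|\le s_0R$, there are at least $cn^2$ vortices with $|y|\ge c\sqrt n$.
\end{theorem}

Parts (b) and (c) hold in particular on the stabilization path $\Delta=0$. The order $n^2$ is the largest possible for nondegenerate zeros of $\Psi$, since B\'ezout's theorem allows $P$ at most $(2n-1)^2$ of them.

\textit{Proof of (a).} The substitution $(\xi,\mathbf r)\to(-\xi,-\mathbf r)$ only changes the sign of $\Psi$, so we may take $\eta\ge0$. For $n=1$, $P=-\zeta$. In the other cases $P/\zeta$ is, up to sign,
\[
\begin{array}{ll}
\zeta-2+t&(n=2,\ \eta=1),\\
\zeta^2-(3-3t+t^2/2)&(n=3,\ \eta=0),\\
\zeta^2-\sqrt3(3-t)\zeta+6-6t+t^2\quad&(n=3,\ \eta=\sqrt3).
\end{array}
\]
The first expression has only real zeros. A nonreal zero of the second would be purely imaginary, with $t^2-4t+6=0$, which has no real solution. For a nonreal zero of the third, $\zeta$ and $\bar\zeta$ would be the two roots of the quadratic. Then $t=6-6t+t^2$, so $t=1$ or $t=6$. In both cases the discriminant $3(3-t)^2-4t$ is positive, a contradiction.

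For real $\zeta$ the three expressions are
\[
(\zeta-1)(\zeta+2),\qquad-\tfrac12(t^2-8t+6),\qquad(\zeta^2-3)(\zeta^2+\sqrt3\zeta-2).
\]
Each has $2n-2$ simple nonzero real roots in $\zeta$. The corresponding values of $t$ have degree less than $n$ over the rationals. For prime $n$ the polynomial $L_n$ is irreducible, by Eisenstein's criterion, so these roots are regular. Theorem~\ref{t3} and the convergence $\psi\to\Psi$ complete the proof. $\square$

For $n=3$ and $\xi=0$ the limiting positions are $x_0=0$ and $x_0=\pm(8\pm2\sqrt{10})^{1/2}$, that is, $0$, $\pm1.29$ and $\pm3.78$. From left to right the circulations have the signs $-,+,+,+,-$. Table~I of \cite{KK2} has the same signs, at the positions $-3.94$, $-1.15$, $0.22$, $1.35$ and $3.61$.

\textit{Proof of (b).} With $s=\zeta^2$, equation (\ref{P}) gives $-P/\zeta=s^3-a_1s^2+a_2s-a_3$, where
\[
a_1=L_2^{(5)}(t),\qquad a_2=3L_4^{(3)}(t),\qquad a_3=15L_6^{(1)}(t).
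\]
On the axis $s=t$, and this expression becomes
\[
-105+420t-\tfrac{777}2t^2+127t^3-\tfrac{137}8t^4+t^5-\tfrac1{48}t^6 .
\]
Its signs at $t=0,1,2,4,12,14,\infty$ alternate. Since $L_7$ is irreducible, we obtain $13$ regular zeros of $h$, counting the origin.

Off the axis, write $s=t\ee^{\ii\varphi}$ and define
\[
v=a_3/t^2,\qquad u=a_1-v,\qquad T=t^2+uv-a_2,\qquad U=2t\cos\varphi-u .
\]
Expanding the product $(s-v)(s^2-us+t^2)$ shows that
\begin{equation}
-P/\zeta^3=(s-v)\,U-T.\label{UT}
\end{equation}
The triple $(a_1,a_2,a_3)$ equals $(9,-75,-435)$ at $t=12$ and $(21,7,-7427/3)$ at $t=14$. These values give $T(12)>0>T(14)$. So the rational function $T$ changes sign at some $t_0\in(12,14)$.

At $t_0$ the number $u$ is a root of $Z(u)=u^2-a_1u+a_2-t^2$. For $t=14-d$ with $0\le d\le2$ we have $0<a_1<4t$ and
\[
Z(-2t)>Z(2t)=7+63d+\tfrac{13}2d^2-\tfrac52d^3+\tfrac18d^4>0 .
\]
Hence $|u|<2t_0$, and $U$ vanishes at some $\varphi_0\in(0,\pi)$. The points $\zeta=\pm\sqrt{t_0}\,\ee^{\pm\ii\varphi_0/2}$ are four zeros of $P$ off the axis.

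At each of them the map $(t,\varphi)\mapsto(U,T)$ has local degree $\pm1$, because $T$ changes sign and $\partial_\varphi U\ne0$. Since $\IM s\ne0$, the right-hand side of (\ref{UT}) is an invertible real-linear function of $(U,T)$. The winding numbers are therefore $\pm1$, and the zeros persist for $\psi$. $\square$

\textit{Proof of (c).} By symmetry take $\xi\le0$. Put $a=(1-s_0)/3$ and consider the rectangle
\[
\mathcal Q:\qquad a\le x/R\le2a,\qquad a^2/8\le y/R\le a^2/4 .
\]
We estimate the two terms of (\ref{hI}) as $n\to\infty$. All estimates are uniform in $\mathcal Q$ and in $\xi$.

We first show that
\begin{equation}
h(x)=\pm\frac{2\cos\theta(\xi-x)}{\sqrt{p(\xi)p(\xi-x)}}+o(1/R).\label{h}
\end{equation}
Note that $|\xi|+aR\le|\xi-x|\le(1-a)R$, so $p(\xi)-p(\xi-x)\ge cR$. Choose $\delta>0$ so small that $p(X)-p(X-x)\ge cR$ for $|X-\xi|\le\delta R$, with $X$ and $X-x$ staying in the range of (\ref{pr1}).

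On this interval insert (\ref{pr1}) into (\ref{Psi}). Since $\phi_n(\xi)=0$, the first oscillating factor may be taken as $\pm\sin\Theta$, where $\Theta=\theta(X)-\theta(\xi)$. The part $|X-\xi|\le R^{-3}$ contributes $O(R^{-2})$, because $|\phi_n'|\le CR$. On the rest of the interval the errors in (\ref{pr1}) contribute $O(R^{-3}\ln R)$. Now
\[
2\sin\Theta\cos\theta(X-x)=\sin[\Theta+\theta(X-x)]+\sin[\Theta-\theta(X-x)],
\]
and both phases increase at a rate at least $cR$. By Dirichlet's integral, the principal value of each term divided by $X-\xi$ gives $\pi\cos\theta(\xi-x)+o(1)$ times the amplitude at $X=\xi$. This is the main term of (\ref{h}).

Now let $|X-\xi|>\delta R$. By the Cauchy--Schwarz inequality, the region where $|X|$ or $|X-x|$ exceeds $(1-\delta')R$ contributes at most $2\mu^{1/2}/(\delta R)$. Here $\mu$ is the integral of $\phi_n^2$ over $|X|>(1-\delta')R$. By (\ref{pr1}), $\mu\to1-\frac2\pi\arcsin(1-\delta')$, which is arbitrarily small for small $\delta'$. In the remaining region (\ref{pr1}) applies. There the phases $\theta(X)\pm\theta(X-x)$ have at most the nondegenerate stationary point $X=x/2$, so the contribution is $o(1/R)$. This proves (\ref{h}).

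For $I$ we use the oscillatory expansion of the Laguerre functions, obtained from \cite{FW} and the large-argument expansion of the Bessel functions. Uniformly for $r/R$ in compact subsets of $(0,2)$,
\[
\ell_n(r)=R^{-1}\RE\bigl\{[\alpha_0(r/R)+R^{-2}\alpha_1(r/R)]\,\ee^{\ii S(r)}\bigr\}+O(R^{-5}).
\]
Here $S'=\sqrt{R^2-r^2/4}$, the $\alpha_j$ are smooth, and $\alpha_0>0$. Along the path of integration in (\ref{hI}), $0\le S_y\le aR/4\le k/2$, so the phases $-ku\pm S$ have no stationary points. Two integrations by parts give $I=O(R^{-2})$ and
\[
\RE I=\frac{\alpha_0}{2R}\Bigl[\frac{\sin(ky-S)}{k-S_y}+\frac{\sin(ky+S)}{k+S_y}\Bigr]+O(R^{-4}).
\]
The leading boundary term at $u=0$ is purely imaginary and does not appear here. In $\mathcal Q$ we have $S_y\ge cR$, so the first amplitude exceeds the second by a fixed factor. Hence $\RE I$ has the sign of $\sin(ky-S)$ whenever $|\sin(ky-S)|$ is close enough to $1$.

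The function $\cos\theta(\xi-x)$ has at least $cR^2$ zeros $x_j$ in $[aR,2aR]$, spaced by at least $c/R$. On each line $x=x_j$ there are at least $cR^2$ consecutive points $y_l$ in $\mathcal Q$ at which $\sin(ky-S)=\pm1$, with alternating signs. Consider the boxes
\[
|x-x_j|\le\delta_1/R,\qquad y_l\le y\le y_{l+1},
\]
with $\delta_1$ small and fixed. Their interiors are disjoint.

On the two vertical sides of a box, (\ref{h}) shows that $h$ has opposite signs and $|h|\ge c\delta_1/R\gg|I|$. So the real part of (\ref{hI}) has opposite signs there. Along the horizontal sides $ky-S$ varies by $O(\delta_1)$, so the imaginary part $-\RE I$ has opposite signs on these two sides. The inequalities are strict, and for small $F$ they also hold for $\ee^{\ii\xi y}\psi$. By the Poincar\'e--Miranda theorem each box contains a zero of $\psi$ in its interior. There are at least $cR^4\ge cn^2$ boxes. $\square$

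In summary, the stabilization found in \cite{KK2} occurs at every excited Landau level. It is never complete, but in weak fields it gives the longest lifetime that a point impurity can produce near that level. For high levels it ends, apart from exceptional fields, at $F=(2n+1)^{-1/2}$. The axial vortices line up as observed, and their displacement measures the width through (\ref{law}). Stabilization does not require all vortices to be aligned, and their number is not $2n-1$ in general. Our vortex results concern bounded regions and the limit $F\to0$ at fixed $n$. We have not determined the count for $n=4,5,6$, or its exact asymptotics for large $n$.

\end{document}
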